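\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pf}{{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Global Existence and Sharp Large Time Behavior of Strong Solutions with Infinite Energy to the 2D Density-Dependent Navier-Stokes Equations with Vacuum}
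\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the density-dependent incompressible Navier-Stokes equations on $\R^2$ without assuming finite kinetic energy. A unique global strong solution is shown to exist whenever the initial density is nonnegative, bounded and nontrivial, and the gradient of the initial velocity is in $L^2$. The underlying estimate fails if $L^2$ is replaced by $L^q$ for any $q>2$. When the density is square integrable, the gradients of the velocity and of the pressure tend to zero for large time, and no larger integrability exponent of the density suffices. For general bounded densities and initial velocities which also lie in $\dot H^s$, $0<s\le1$, the dissipation up to time $T$ is $o(T^{2s/(2-s)})$. This rate is optimal, even for smooth and nearly constant densities.
\end{abstract}

Math Subject Classification: 35Q35; 76D03; 35B40.

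\section{Introduction}
A viscous incompressible fluid of variable density in the plane obeys the system
\begin{equation}\label{ns}
\begin{cases}
\pa_t\rho+\div(\rho u)=0,\\
\pa_t(\rho u)+\div(\rho u\otimes u)-\mu\Delta u+\na P=0,\\
\div u=0,
\end{cases}
\end{equation}
in which $\rho\ge0$ is the density, $u=(u^1,u^2)$ the velocity, $P$ the pressure, and $\mu>0$ the constant viscosity. We prescribe
\begin{equation}\label{ic}
\rho(x,0)=\rho_0(x),\quad \rho u(x,0)=\rho_0u_0(x),\quad x\in\R^2.
\end{equation}

For densities bounded away from zero, the classical theory of \eqref{ns} can be found in Antontsev-Kazhikhov-Monakhov \cite{AKM}. In this case, well-posedness for bounded $\rho_0$ and $u_0\in L^2$ is due to Hao-Shao-Wei-Zhang \cite{HSWZ2} and \v{S}kondri\'c \cite{Sk}.

In the presence of vacuum, weak solutions were constructed by Simon \cite{Si} and Lions \cite{Li}. L\"u-Shi-Zhong \cite{LSZ} proved that \eqref{ns}-\eqref{ic} has a unique global strong solution if $\div u_0=0$ and, for some $a>1$ and $q>2$,
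\begin{equation}\label{lsz}
\rho_0\bar x^a\in L^1\cap H^1\cap W^{1,q},\quad \sqrt{\rho_0}u_0\in L^2,\quad \na u_0\in L^2,
\end{equation}
where $\bar x=(e+|x|^2)^{1/2}\log^2(e+|x|^2)$. They also showed that $\|\na u\|_{L^2}^2+\|\na^2u\|_{L^2}+\|\na P\|_{L^2}=O(t^{-1})$, as for a homogeneous fluid. Danchin-Mucha \cite{DM} dispensed with all regularity of the density in bounded domains and on the torus, and Prange-Tan \cite{PT} treated the plane under conditions on the vacuum. The work closest to ours is that of Hao-Shao-Wei-Zhang \cite{HSWZ}. They obtained global strong solutions for every bounded density and $u_0\in H^1(\R^2)$. They proved uniqueness when $\rho_0$ has compact support, or has uniformly positive mass in all balls of some fixed radius. For density patches, \v{S}kondri\'c-Violini \cite{SV} and Violini \cite{Vi} reached velocities of critical regularity. Exponential decay was found in \cite{SV} for patches, and by Fan-L\"u-Wang \cite{FLW} when $(1+|x|^2)\rho_0\in L^1$.

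All these results require finite kinetic energy. Huang-Paicu-Zhang \cite{HPZ} allowed infinite energy in critical Besov spaces, for densities close to a positive constant. For a homogeneous fluid the energy is not needed, because $\|\na u\|_{L^2}$ does not increase (see \cite{Ga} for infinite energy solutions in that case). For \eqref{ns}, the available inequality is only $\frac{d}{dt}\|\na u\|_{L^2}^2\le C\|\na u\|_{L^2}^4$, and it is the energy inequality that excludes blow-up in \cite{LSZ,HSWZ}. Our purpose is to show that for bounded densities the last condition in \eqref{lsz} is enough, and to determine what remains of the decay.

We first fix some notation. Integrals and function spaces are over $\R^2$ unless stated otherwise, $B(x,r)$ is an open ball, and $B_r=B(0,r)$. We write $\dot u=u_t+u\cdot\na u$, $\na^\perp=(-\pa_2,\pa_1)$, $(\na u)_{ij}=\pa_ju^i$, and $\tilde D^{1,2}=\{v\in H^1_\loc:\na v\in L^2\}$. The Leray projector is $\mathbb P$, the unitary Fourier transform of $f$ is $\hat f$, and $C^\infty_{0,\sigma}$ is the set of divergence-free fields in $C_0^\infty$. Finally,
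\[
\cD(T)\triangleq\int_0^T\|\na u\|_{L^2}^2dt .
\]

\begin{definition}\label{def}
A triple $(\rho,u,P)$ is a strong solution on $[0,T]$ if
\[
\begin{cases}
0\le\rho\in L^\infty(\R^2\times(0,T))\cap C([0,T];L^1_\loc),\\
u\in L^\infty(0,T;H^1_\loc),\quad u_t\in L^2_\loc(\R^2\times(0,T]),\\
\na u\in L^\infty(0,T;L^2)\cap L^1(0,T;L^\infty),\\
\sqrt\rho\dot u,\ \na^2u,\ \na P\in L^2(0,T;L^2),
\end{cases}
\]
if \eqref{ns} holds in distributions, and if $(\rho,\rho u)(t)\to(\rho_0,\rho_0u_0)$ in distributions as $t\to0$. The momentum equation then reads $\rho\dot u=\mu\Delta u-\na P$ almost everywhere. Pressures with the same gradient are identified.
\end{definition}

Our first result gives existence and uniqueness.

\begin{theorem}\label{t1}
Let
\begin{equation}\label{H}
0\le\rho_0\in L^\infty,\quad\rho_0\not\equiv0,\quad u_0\in\tilde D^{1,2},\quad\div u_0=0 .
\end{equation}
Then, for every $T>0$, problem \eqref{ns}-\eqref{ic} has exactly one strong solution on $[0,T]$. It satisfies
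\[
\sqrt t\sqrt\rho\dot u,\ \sqrt t\na^2u,\ \sqrt t\na P\in L^\infty(0,T;L^2),\quad\sqrt t\na\dot u\in L^2(0,T;L^2).
\]
With $M=\|\na u_0\|_{L^2}^2$ and $C$ depending only on $\mu$ and $\|\rho_0\|_{L^\infty}$, one has
\begin{equation}\label{bd}
\cD(T)\le C(MT+M^2T^2),\qquad\sup_{t\le T}\|\na u\|_{L^2}^2\le Me^{C(MT+M^2T^2)}.
\end{equation}
\end{theorem}

The second describes this solution for large time. Limits in $t$ are taken outside a null set.

\begin{theorem}\label{t2}
Assume \eqref{H}.

(a) If $\rho_0\in L^2$, then
\begin{equation}\label{dec}
\lim_{t\to\infty}\left(\|\na u\|_{L^2}^2+t\|\na^2u\|_{L^2}^2+t\|\na P\|_{L^2}^2\right)=0 .
\end{equation}

(b) If $0<s\le1$ and
\begin{equation}\label{Hs}
\|u_0\|_{\dot H^s}^2\triangleq\int|\xi|^{2s-2}|\widehat{\na u_0}|^2d\xi<\infty,
\end{equation}
then $\cD(T)=o(T^{2s/(2-s)})$ as $T\to\infty$. In particular, $\cD(T)=o(T^2)$ always holds.
\end{theorem}

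The third shows that the exponents in both theorems are optimal.

\begin{theorem}\label{t3}
Let $0<\ve<1$. For each of the following statements there are smooth data satisfying \eqref{H} for which it holds.

(a) One has $\rho_0\in L^p$ for all $p>2$, $\|\na u_0\|_{L^2}\le\ve$, and $\limsup_{T\to\infty}\cD(T)/T=\infty$. In particular, $\|\na u(t)\|_{L^2}$ is unbounded.

(b) Given $s\in(0,1]$ and a positive function $\eta$ tending to zero at infinity, \eqref{Hs} holds and
\[
\|\rho_0-1\|_{L^\infty}+\|\na u_0\|_{L^2}\le\ve,\qquad\limsup_{T\to\infty}\frac{\cD(T)}{\eta(T)T^{2s/(2-s)}}=\infty .
\]

(c) Given $q\in(2,\infty]$, both $\rho_0-1$ and $u_0$ are Schwartz functions and
\[
\|\rho_0-1\|_{L^\infty}+\|\na u_0\|_{L^q}\le\ve,\qquad\int_0^\ve\|\na u\|_{L^q}dt\ge\ve^{-1}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{t1} removes from \eqref{lsz} the decay, integrability and differentiability of the density, as well as the finiteness of the energy. Under \eqref{lsz}, the solution of \cite{LSZ} satisfies Definition \ref{def} and so coincides with ours. Compared with \cite{HSWZ}, neither $u_0$ nor $\sqrt{\rho_0}u_0$ has to be in $L^2$, and uniqueness among strong solutions needs no condition on the vacuum. For example, $\rho_0=(1+|x|)^{-3/2}$ and $u_0=x^\perp/((e+|x|)\log(e+|x|))$ have infinite energy, and Theorems \ref{t1} and \ref{t2}(a) apply to them.
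\end{remark}

\begin{remark}
For constant density, no $L^q$-norm of the vorticity increases. Thus the agreement with the homogeneous case observed in \cite{LSZ} breaks down at infinite energy. By Theorems \ref{t2}(b) and \ref{t3}(b), the time average of $\|\na u\|_{L^2}^2$ tends to zero for all data satisfying \eqref{H} and \eqref{Hs} if and only if $s\le2/3$. We do not know whether the second bound in \eqref{bd} can be made polynomial, and we claim no uniqueness among weak solutions.
\end{remark}

Let us indicate the main points of the proofs. To replace the energy inequality, we split $u_0$ in the manner of Calder\'on \cite{Ca}, at a frequency depending on $T$. We evolve the low frequencies by the \emph{homogeneous Euler} equations. The resulting field $w$ obeys no uniform $L^2$ bound, but its acceleration does, by compensated compactness. The energy of $u-w$ is therefore controlled for any bounded density (Lemma \ref{l31}). Higher derivatives are then estimated as in \cite{LSZ,HSWZ}.

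For uniqueness we use Lagrangian coordinates, following \cite{DM}. In these coordinates the difference of two velocities has finite energy, and the dangerous terms are Jacobians. One must also know that the pressure does no work at infinity. As Heywood \cite{He} observed for unbounded domains, this is a question of approximation by compactly supported solenoidal fields. We settle it for every bounded density with cut-off functions which depend on the pressure (Lemma \ref{dense}).

Theorem \ref{t3} rests on flows whose density has stripes of viscous width. A slowly varying pressure accelerates heavy and light stripes differently and creates a strong shear. Such oscillations are generally unstable (see Cheverry \cite{Cv}). We control them in a frame moving with the mean flow, using analytic weights of shrinking radius as in Chemin \cite{Ch}.

Section \ref{s2} contains auxiliary results and Section \ref{s3} the a priori estimates. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s4}, and Theorem \ref{t3} in Section \ref{s5}.

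\section{Preliminaries}\label{s2}
If $(\rho,u,P)$ solves \eqref{ns} with viscosity $\nu$, then
\begin{equation}\label{sc}
\Big(\lambda\rho,\ \frac L\tau u,\ \frac{\lambda L^2}{\tau^2}P\Big)\Big(\frac xL,\frac t\tau\Big)\quad\text{solves \eqref{ns} with viscosity }\frac{\nu\lambda L^2}{\tau}.
\end{equation}
Hence, in Sections \ref{s2}--\ref{s4}, we assume that $\mu=1$ and $\rho_0\le1$.

We first recall the classical result for smooth data without vacuum (see \cite{Da}).

\begin{lemma}\label{smooth}
Let $\rho_0=\delta+\sigma_0$, with a constant $\delta>0$ and $0\le\sigma_0\in C_0^\infty$, and let $u_0\in C^\infty_{0,\sigma}$. Then \eqref{ns}-\eqref{ic} has a global solution with $\rho-\delta,u,\na P\in C^1([0,\infty);H^k)$ for all $k$.
\end{lemma}

The next inequality follows from the Hardy space bound for Jacobians \cite{CLMS} and the embedding of $\tilde D^{1,2}$ in BMO. Its use for \eqref{ns} goes back to Desjardins \cite{De}.

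\begin{lemma}\label{wente}
For $f,g\in\tilde D^{1,2}$ and compactly supported Lipschitz $\varphi$,
\[
\Big|\int\varphi\,\na^\perp f\cdot\na g\,dx\Big|\le C\|\na\varphi\|_{L^2}\|\na f\|_{L^2}\|\na g\|_{L^2}.
\]
In particular, $\|\cof\na v:\na b\|_{\dot H^{-1}}\le C\|\na v\|_{L^2}\|\na b\|_{L^2}$ for vector fields $v,b\in\tilde D^{1,2}$.
\end{lemma}

Note that $\div(b\cdot\na v)=\tr(\na v\na b)=-\cof\na v:\na b$ when $\div v=0$. We also need a weighted Poincar\'e inequality. Below, $f_B$ is the mean of $f$ over $B$.

\begin{lemma}\label{poin}
Let $B$ be a ball of radius $r$, $0\le\rho\le1$, and $\int_B\rho\,dx\ge m>0$. Then, for $f\in H^1(B)$,
\[
r^{-2/3}\|f\|_{L^3(B)}\le C(m)\left(\|\sqrt\rho f\|_{L^2(B)}+\log^{1/2}(e+r)\|\na f\|_{L^2(B)}\right).
\]
\end{lemma}

\pf Decreasing $\rho$, assume $\int_B\rho\,dx=m$. For $k\ge2$, \cite[Lemmas 7.12 and 7.16]{GT} give $\|f-f_B\|_{L^k(B)}\le C\sqrt k\,r^{2/k}\|\na f\|_{L^2(B)}$. So it suffices to bound $f_B$. By H\"older's inequality,
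\[
m|f_B|\le m^{1/2}\|\sqrt\rho f\|_{L^2(B)}+m^{1-1/k}\|f-f_B\|_{L^k(B)},
\]
and we take $k=2\log(e+r)$.\epf

The following Lipschitz bound is due to \cite{HSWZ}. We include a short proof.

\begin{lemma}\label{lip}
If $0\le\rho\le1$, $u\in H^2$, $g\in H^1$, and $\Delta u=\mathbb P(\rho g)$, then for all $r>0$,
\[
\|\na u\|_{L^\infty}\le C\left(r^{-1}\|\na u\|_{L^2}+\|\sqrt\rho g\|_{L^2}+r\|\na g\|_{L^2}\right).
\]
\end{lemma}

\pf By scaling, let $r=1$. Split $\na u$ smoothly at frequency one. The low frequencies are bounded by $C\|\na u\|_{L^2}$. The rest equals $K*(\rho g)$ with $|K(y)|\le C|y|^{-1}(1+|y|)^{-3}$. For any unit ball $B$, rearrangement gives $\int_B\rho(y)|x-y|^{-1}dy\le C(\int_B\rho\,dy)^{1/2}$. Hence
\[
\int_B\frac{\rho|g|}{|x-y|}dy\le C\|g-g_B\|_{L^3(B)}+C\|\sqrt\rho\,g_B\|_{L^2(B)}\le C\|\na g\|_{L^2}+C\|\sqrt\rho g\|_{L^2}.
\]
Sum over the balls $B(x+k,1)$, $k\in\mathbb Z^2$, with weights $(1+|k|)^{-3}$.\epf

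The last lemma of this section is the key to uniqueness with arbitrary vacuum.

\begin{lemma}\label{dense}
Let $0\le\rho\le1$ and $\rho\not\equiv0$. Then $C^\infty_{0,\sigma}$ is dense in
\[
\cV_\rho\triangleq\{v\in\tilde D^{1,2}:\div v=0,\ \sqrt\rho v\in L^2\},\qquad\|v\|_{\cV_\rho}^2\triangleq\int(\rho|v|^2+|\na v|^2)dx .
\]
\end{lemma}

\pf By Lemma \ref{poin}, $\cV_\rho$ is a Hilbert space. Suppose that $v\ne0$ is orthogonal to $C^\infty_{0,\sigma}$. By de Rham's theorem, $\na p=\Delta v-\rho v$ for some $p\in L^2_\loc$. Let $\cE$ be the finite measure $(\rho|v|^2+|\na v|^2)dx$. For compactly supported Lipschitz $\chi$, testing with $\chi v$ gives
\begin{equation}\label{d1}
\int\chi\,d\cE=\int\Big(pv-\frac12\na|v|^2\Big)\cdot\na\chi\,dx .
\end{equation}
We shall find $\chi_n\to1$ for which the right side tends to zero. Constants may depend on $\rho$ and $v$.

\emph{Step 1. A covering.} Fix $0<m<\min\{1,\int\rho\,dx\}$. Similarly to Shen \cite{Sh}, let $\ell(x)$ be the largest $r$ with $\int_{B(x,r)}\rho\,dy=m$. Then $\ell$ is 1-Lipschitz and $\ell\ge\sqrt{m/\pi}$. Take a maximal disjoint family of balls $B(x_i,\ell_i/100)$, where $\ell_i=\ell(x_i)$, and put
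\[
O_i=B(x_i,\ell_i/10),\qquad O_i^*=B(x_i,\ell_i/2).
\]
Since $\ell$ is 1-Lipschitz, the balls $B(x_i,\ell_i/20)$ cover $\R^2$, and the $O_i^*$ are locally finite with bounded overlap. Call $i$ and $j$ neighbors if $O_i\cap O_j\neq\emptyset$. In that case $\ell_j\le\frac{11}9\ell_i$ and $O_j\subset O_i^*$. Each index has at most $k_0$ neighbors, with $k_0$ absolute. Choose a partition of unity $0\le\theta_i\in C_0^\infty(O_i)$ with $|\na\theta_i|\le C/\ell_i$.

With ${\rm dist}(i,j)$ the distance in the connected graph of neighbors, set
\[
e_i=\sum_j(2k_0)^{-{\rm dist}(i,j)}\cE(O_j^*)^{1/2},\qquad a_i=\ell_i^{-2/3}\|v\|_{L^3(O_i)} .
\]
The $e_i$ are positive, comparable for neighbors, and square summable by Schur's test. Also $e_i\ge\cE(O_i^*)^{1/2}$. Let $\Lambda(r)=\log(16+r)\log\log(16+r)$. Then $\Lambda$ increases and $\Lambda(r)/r$ decreases. Lemma \ref{poin} gives $a_i^2\le C\log(e+\ell_i)\cE(B(x_i,\ell_i))$. For each $k$, the balls $B(x_i,\ell_i)$ with $2^k\le\ell_i<2^{k+1}$ have bounded overlap. Therefore
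\begin{equation}\label{d2}
\sum_i\frac{a_i^2}{\Lambda(\ell_i)^2}\le C+C\sum_{k\ge2}\frac1{k\log^2k}<\infty,\qquad\text{so that}\qquad\sum_i\frac{a_ie_i}{\Lambda(\ell_i)}<\infty .
\end{equation}

\emph{Step 2. A smoothed pressure.} Every $f\in L^3(O_i^*)$ of mean zero is the divergence of some $\phi\in W_0^{1,3}(O_i^*)$ with $\|\na\phi\|_{L^3}\le C\|f\|_{L^3}$ (see \cite[Section III.3]{Gd}). Then $\|\phi\|_{L^\infty}+\|\na\phi\|_{L^2}\le C\ell_i^{1/3}\|f\|_{L^3}$. Since $\|\rho v\|_{L^1(O_i^*)}\le e_i$, testing the equation for $p$ with $\phi$ yields
\[
\|p-p_{O_i^*}\|_{L^{3/2}(O_i^*)}\le C\ell_i^{1/3}e_i .
\]
In particular, $|p_{O_j}-p_{O_i^*}|\le Ce_i/\ell_i$ for neighbors. Thus the smooth functions $\tilde p=\sum\theta_jp_{O_j}$ and $h=\sum\theta_je_j/\ell_j$ satisfy on $O_i$
\begin{equation}\label{d3}
\frac{e_i}{C\ell_i}\le h\le\frac{Ce_i}{\ell_i},\qquad|\na\tilde p|+|\na h|\le\frac{Ce_i}{\ell_i^2},\qquad\|p-\tilde p\|_{L^{3/2}(O_i)}\le C\ell_i^{1/3}e_i .
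\end{equation}
It follows that $\na\tilde p\in L^2$ and that $h\to0$ at infinity. Choose $R_n\to\infty$ with $R_n\int_{\pa B_{R_n}}|\na\tilde p|^2\to0$. Then there are constants $c_n$ and $\ve_n\to0$ such that $\max\{|\tilde p-c_n|,h\}<\ve_n$ on $\pa B_{R_n}$.

\emph{Step 3. The cut-off.} Since $\int_0^1(r\Lambda(1/r))^{-1}dr=\infty$, there are $\delta_n\to0$ and $g_n\in C^1([0,\infty))$ with
\[
g_n=0\ \text{on }[0,\ve_n],\qquad g_n=1\ \text{on }[\delta_n,\infty),\qquad0\le g_n'(r)\le\frac1{r\Lambda(1/r)} .
\]
In $B_{R_n}$ define
\[
\chi_n=g_n(\max\{|\tilde p-c_n|,h\}),\qquad\Pi_n=\int_0^{\tilde p-c_n}g_n(\max\{|r|,h\})dr .
\]
Both vanish near $\pa B_{R_n}$, and we extend them by zero. The chain rule gives
\[
\na\Pi_n=\chi_n\na\tilde p+\gamma_n\na h,\qquad|\gamma_n|\le hg_n'(h).
\]
As $r\Lambda(1/r)$ increases and $h\le C/\ell_i$ on $O_i$, we infer from \eqref{d3} that
\begin{equation}\label{d4}
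\ell_i|\na\chi_n|+|\gamma_n|\le\frac C{\Lambda(1/h)}\le\frac C{\Lambda(\ell_i)}\quad\text{on }O_i .
\end{equation}
For each fixed $i$, we have $\chi_n=1$ and $\gamma_n=0$ on $O_i$ when $n$ is large, because $h$ has a positive lower bound there. Since $\div v=0$,
\[
\int\tilde p\,v\cdot\na\chi_n\,dx=-\int\chi_nv\cdot\na\tilde p\,dx=\int\gamma_nv\cdot\na h\,dx .
\]
Consequently \eqref{d1} implies
\[
\int\chi_n\,d\cE\le\sum_i\int_{O_i}\Big((|p-\tilde p|+|\na v|)|\na\chi_n|+|\gamma_n||\na h|\Big)|v|\,dx .
\]
By \eqref{d3}, \eqref{d4} and H\"older's inequality, the $i$-th term is at most $Ca_ie_i/\Lambda(\ell_i)$. It vanishes for large $n$. By \eqref{d2} and dominated convergence, $\cE(\R^2)=0$, a contradiction.\epf

\section{A Priori Estimates}\label{s3}
In this section $(\rho,u,P)$ is a solution from Lemma \ref{smooth} with $\rho_0=\delta+\sigma_0\le1$. The function $\sigma=\rho-\delta\ge0$ is transported, so its $L^p$-norms are conserved. We put
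\[
E_1=\|\na u\|_{L^2}^2,\qquad E_2=\|\sqrt\rho\dot u\|_{L^2}^2,\qquad M=E_1(0),
\]
and may assume $M>0$. Constants are absolute unless a dependence is displayed. By orthogonality,
\begin{equation}\label{st}
\|\na^2u\|_{L^2}^2+\|\na P\|_{L^2}^2=\|\rho\dot u\|_{L^2}^2\le E_2 .
\end{equation}

\subsection{Lower Order Estimates}
The following bound takes the place of the energy inequality.

\begin{lemma}\label{l31}
For $R>0$ let $\beta_R^2=\int_{|\xi|\le1/R}|\widehat{\na u_0}|^2d\xi$. There is $c_0\in(0,1)$ such that, if $T\beta_R\le c_0R$, then for $p=2$ and $p=\infty$,
\begin{equation}\label{key}
\cD(T)\le CT\beta_R^2+C\|\sigma_0\|_{L^p}\int\min\{R,|\xi|^{-1}\}^{2-2/p}|\widehat{\na u_0}|^2d\xi+C\delta R^2M .
\end{equation}
In particular, $\cD(T)\le C(MT+M^2T^2)$ for all $T$.
\end{lemma}

\pf Write $\beta=\beta_R$ and $\hat w_0=1_{\{|\xi|\le1/R\}}\hat u_0$. Let $w$ be the global solution, lying in every $H^k$, of
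\[
w_t+w\cdot\na w+\na\pi=0,\qquad\div w=0,\qquad w(0)=w_0
\]
(see \cite{MB}). Its vorticity $\omega$ is transported, so $\|\na w\|_{L^2}=\beta$. Let $Y=R^{3/2}\|\na\omega\|_{L^4}$. Bernstein's inequality gives $Y(0)\le C\beta$. Morrey's inequality on balls of radius $R$ and the Calder\'on-Zygmund inequality give $\|\na w\|_{L^\infty}\le C(\beta+Y)/R$. Hence $Y'\le C(\beta+Y)Y/R$. For small $c_0$, it follows that on $[0,T]$,
\begin{equation}\label{w1}
\|\na w\|_{L^\infty}\le C\beta/R\le C/T .
\end{equation}
Since $\Delta\pi=2\det\na w$, Lemma \ref{wente} and \eqref{w1} yield
\[
\|\na\pi\|_{L^2}\le C\beta^2,\qquad|\na\pi(x)|\le C\int\frac{|\na w(y)|^2}{|x-y|}dy\le CR\|\na w\|_{L^\infty}^2+\frac{C\beta^2}R\le\frac{C\beta^2}R .
\]
By interpolation, H\"older's inequality, and $T\beta\le R$,
\begin{equation}\label{w2}
T^2\|\sqrt\rho\na\pi\|_{L^2}^2\le CR^2\beta^2\big(\delta+\|\sigma_0\|_{L^p}R^{-2/p}\big).
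\end{equation}

Next, $v=u-w$ satisfies $\rho(v_t+u\cdot\na v)-\Delta u+\na P=\rho\na\pi-\rho v\cdot\na w$. Multiply by $2v$ and integrate. Using $2\int\na u:\na v\,dx\ge E_1-\beta^2$ and \eqref{w1}, we get
\[
\frac d{dt}\|\sqrt\rho v\|_{L^2}^2+E_1\le\beta^2+\frac CT\|\sqrt\rho v\|_{L^2}^2+T\|\sqrt\rho\na\pi\|_{L^2}^2 .
\]
Moreover, by Plancherel's theorem and, for $p=2$, the embedding $\dot H^{1/2}\subset L^4$,
\[
\|\sqrt{\rho_0}v(0)\|_{L^2}^2\le\delta R^2M+C\|\sigma_0\|_{L^p}\int_{|\xi|>1/R}|\xi|^{-2+2/p}|\widehat{\na u_0}|^2d\xi .
\]
Gronwall's inequality and \eqref{w2} now give \eqref{key}. For the last assertion take $p=\infty$ and $R=T\sqrt M/c_0$.\epf

\subsection{Higher Order Estimates}
The identities in the next proof come from \cite{LSZ}, with the cancellation $\tr\big((\na u)^3\big)=0$ observed in \cite{HSWZ}.

\begin{lemma}\label{l32}
Define
\[
I(b)=-\int\na P\cdot(b\cdot\na u)dx,\quad\Psi=\frac12E_2-I(u),\quad\Theta=\min\left\{\sqrt{E_1E_2},\ \|\sigma_0\|_{L^2}E_2+\sqrt{\delta E_1E_2}\right\}.
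\]
Then
\begin{equation}\label{di}
\frac12E_1'+E_2=I(u),\qquad|I(u)|\le C\Theta\sqrt{E_1},\qquad\Psi'+\frac12\|\na\dot u\|_{L^2}^2\le C\Theta^2 .
\end{equation}
\end{lemma}

\pf First we show that
\begin{equation}\label{th}
\|\na u\|_{L^4}^2\le C\Theta,\qquad|I(b)|\le C\Theta\|\na b\|_{L^2}\quad\text{for }b\in H^1 .
\end{equation}
With $\sqrt{E_1E_2}$ in place of $\Theta$, these follow from the Gagliardo-Nirenberg inequality, Lemma \ref{wente}, and \eqref{st}. For the other bound, let $K=\|\sigma_0\|_{L^2}$. Then $\|\sigma\dot u\|_{L^{4/3}}^2\le KE_2$ and $\|\delta\dot u\|_{L^2}^2\le\delta E_2$. Hence
\[
\|\na u\|_{L^4}^2\le C\|u\|_{\dot H^{3/2}}^2=-C\int\rho\dot u\cdot(-\Delta)^{1/2}u\,dx\le C\sqrt{KE_2}\|\na u\|_{L^4}+C\sqrt{\delta E_1E_2}.
\]
Likewise, $\na P=-(\Id-\mathbb P)(\sigma\dot u+\delta\dot u)=\na P_1+\na P_2$, where $\|P_1\|_{L^4}^2\le CKE_2$ and $\|\na P_2\|_{L^2}^2\le\delta E_2$. Integrating by parts and using Lemma \ref{wente},
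\[
|I(b)|\le C\big(\|P_1\|_{L^4}\|\na u\|_{L^4}+\|\na P_2\|_{L^2}\sqrt{E_1}\big)\|\na b\|_{L^2}.
\]
This proves \eqref{th}.

Next, multiply $\rho\dot u=\Delta u-\na P$ by $\dot u$. Since $\int\Delta u\cdot(u\cdot\na u)dx=0$ in two dimensions, we obtain the identity in \eqref{di}. The bound on $I(u)$ is contained in \eqref{th}.

Finally, apply $D_t=\pa_t+u\cdot\na$ to the momentum equation:
\[
\rho D_t\dot u-\Delta\dot u=-\pa_k(\pa_ku\cdot\na u)-\pa_j(\pa_ku^j\pa_ku)-D_t\na P .
\]
Multiplication by $\dot u$ gives
\[
\frac12E_2'+\|\na\dot u\|_{L^2}^2\le C\|\na u\|_{L^4}^2\|\na\dot u\|_{L^2}-\int\dot u\cdot D_t\na P\,dx .
\]
We have $\div\dot u=\tr(\na u\na u)$ and $D_t\tr(\na u\na u)=2\tr(\na u\na\dot u)$. Thus, for any smooth $P$ with compact support in $x$,
\[
-\int\dot u\cdot D_t\na P\,dx=\int D_tP\,\tr(\na u\na u)dx-\int P\tr(\na u\na\dot u)dx=\frac d{dt}I(u)-3I(\dot u).
\]
By approximation, the two outer expressions agree whenever $\na P\in C^1([0,T];H^1)$. Now \eqref{th} and Young's inequality complete the proof.\epf

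\begin{lemma}\label{l33}
The estimates \eqref{bd} hold, and
\begin{equation}\label{all}
\sup_{t\le T}(E_1+tE_2)+\int_0^T\left(E_2+t\|\na\dot u\|_{L^2}^2+\|\na u\|_{L^\infty}^{3/2}+t\|\na u\|_{L^\infty}^2\right)dt\le C(M,T),
\end{equation}
where $C(M,T)$ is nondecreasing in $M$.
\end{lemma}

\pf Use \eqref{di} with $\Theta\le\sqrt{E_1E_2}$. We get $E_1'+E_2\le CE_1^2$. By Lemma \ref{l31} and Gronwall's inequality, this gives \eqref{bd} and bounds $\int_0^TE_2dt$. Furthermore,
\[
\Psi\ge\frac14E_2-CE_1^2,\qquad(t\Psi)'+\frac t2\|\na\dot u\|_{L^2}^2\le E_2+CE_1^2+CtE_1E_2 .
\]
Integration bounds $tE_2$ and $\int_0^Tt\|\na\dot u\|_{L^2}^2dt$. The last two terms in \eqref{all} are controlled by Lemma \ref{lip} with $g=\dot u$ and $r=\sqrt t$.\epf

For the decay we need a bound which does not depend on $T$.

\begin{lemma}\label{l34}
There is $\ve_0>0$ such that $(\|\sigma_0\|_{L^2}^2+\delta T)M\le\ve_0$ implies $E_1+tE_2\le CM$ on $[0,T]$.
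\end{lemma}

\pf Use \eqref{di} with the second bound on $\Theta$. As long as $E_1\le2M$, we have $|I(u)|\le\frac14E_2+C\delta M^2$ if $\ve_0$ is small. Hence
\[
E_1(t)+\int_0^tE_2d\tau\le M+C\delta TM^2\le\frac32M .
\]
By continuity this holds on $[0,T]$. There $|\Psi-\frac12E_2|\le\frac14E_2+C\delta M^2$. Integrating $(t\Psi)'\le\Psi+Ct\Theta^2$, we find
\[
tE_2(t)\le CM+C\int_0^t\big(\|\sigma_0\|_{L^2}^2E_2+\delta M\big)\tau E_2\,d\tau .
\]
The factor in parentheses has integral at most $2\ve_0$, so Gronwall's inequality applies.\epf

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s4}
Every strong solution has a flow $X(y,t)$ consisting of measure preserving maps which are bi-Lipschitz, uniformly on $[0,T]$. By uniqueness for the transport equation, $\rho\circ X=\rho_0$. The field $U=u\circ X$ satisfies $X_t=U$ and $U_t=\dot u\circ X$. Hence $\sqrt{\rho_0}U$ has a limit in $L^2_\loc$ as $t\to0$. This limit is $\sqrt{\rho_0}u_0$, since $\int\rho u\cdot\phi\,dx=\int\rho_0U\cdot(\phi\circ X)dy$ for $\phi\in C_0^\infty$. Thus
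\begin{equation}\label{lag}
\sqrt{\rho_0}\,(U(t)-u_0)=\int_0^t(\sqrt\rho\dot u)\circ X\,d\tau\quad\text{in }L^2 .
\end{equation}
This identity leads to the following compactness property.

\begin{lemma}\label{comp}
Let $(\rho^n,u^n,P^n)$ be strong solutions with $\rho^n_0\le1$ which satisfy \eqref{all} uniformly in $n$. Suppose that their data converge in $L^2_\loc$ to data $(\rho_0,u_0)$ satisfying \eqref{H}. Then, along a subsequence, $(\rho^n,u^n,\na P^n)$ converges in distributions to $(\rho,u,\na P)$, where $(\rho,u,P)$ is a strong solution with data $(\rho_0,u_0)$. It satisfies \eqref{all}, and $(\na u^n,\sqrt{\rho^n}\dot u^n)\rightharpoonup(\na u,\sqrt\rho\dot u)$ in $L^2(0,T;L^2)$.
\end{lemma}

\pf Choose $N_0$ and $m>0$ with $\int_{B_{N_0}}\rho_0^ndy\ge2m$ for large $n$. By \eqref{lag}, $\int_{B_{N_0}}\rho_0^n(|U^n|^2+|X^n|^2)dy$ is bounded uniformly in $n$ and $t\le T$. Chebyshev's inequality therefore provides $N_1$ with
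\[
\int_{B_{N_1}}\rho^n1_{\{|u^n|\le N_1\}}dx\ge m .
\]
Apply Lemma \ref{poin} with this weight to $u^n$ and $\dot u^n$ on the balls $B_r$, $r\ge N_1$. We find that $u^n$ is bounded in $L^\infty(0,T;H^1_\loc)\cap L^2(0,T;H^2_\loc)$. We also find that $\sqrt t\dot u^n$, and hence $\sqrt tu^n_t$, is bounded in $L^2(0,T;L^2_\loc)$. By the Aubin-Lions lemma, a subsequence converges to some $u$ in $L^2(0,T;H^1_\loc)$, and $\dot u^n\rightharpoonup\dot u$ in $L^2_\loc(\R^2\times(0,T])$. By lower semicontinuity, $\na u\in L^{3/2}(0,T;L^\infty)$.

The weak-$*$ limits of $\rho^n$ and $(\rho^n)^2$ are transported by $u$, with data $\rho_0$ and $\rho_0^2$. So they equal $\rho=\rho_0\circ X^{-1}$ and $\rho^2$. Thus $\rho^n\to\rho$ strongly in $L^2(0,T;L^2_\loc)$, and we can pass to the limit in \eqref{ns}, \eqref{st} and \eqref{all}. Finally, for $\phi\in C_0^\infty$, the momentum equation gives $|\int(\rho^nu^n(t)-\rho_0^nu_0^n)\cdot\phi\,dx|\le C(\phi)\sqrt t$ uniformly in $n$. Hence the limit attains the initial data.\epf

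{\it Proof of Theorem \ref{t1}.} \emph{Step 1. Existence.} By Lemma \ref{dense} with weight $1_{B_1}$, there are $u_0^n\in C^\infty_{0,\sigma}$ with $\na u_0^n\to\na u_0$ in $L^2$ and $u_0^n\to u_0$ in $L^2_\loc$. By truncation and mollification, choose $\sigma_0^n\in C_0^\infty$ with
\[
0\le\sigma_0^n\le1-1/n,\qquad\|\sigma_0^n\|_{L^2}\le\|\rho_0\|_{L^2}\le\infty,\qquad\sigma_0^n\to\rho_0\ \text{in }L^2_\loc .
\]
Apply Lemmas \ref{smooth}, \ref{l33} and \ref{comp} to the data $(1/n+\sigma_0^n,u_0^n)$. A diagonal argument in $T$ gives a global strong solution satisfying \eqref{bd} and \eqref{all}.

\emph{Step 2. The difference of two solutions.} Denote the solution just constructed by $(\bar\rho,\bar u,\bar P)$, and let $(\rho,u,P)$ be any strong solution on $[0,T]$ with the same data. Constants may now depend on both solutions. Put $A=\cof\na X=(\na X)^{-\top}$, $G=A^\top A$, and $Q=P\circ X$, and define the barred quantities likewise. We write $\delta U=U-\bar U$, and so on. The matrix $G$ is bounded and uniformly positive definite, and
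\begin{equation}\label{le}
\rho_0U_t-\div(\na U\,G)+A\na Q=0,\qquad A:\na U=0 .
\end{equation}
The same equations hold with bars. With $J(t)=\int_0^t\|\na\delta U\|_{L^2}^2d\tau$, we have $\delta A=\cof\na\delta X$ and
\begin{equation}\label{dx}
\|\delta A\|_{L^2}+\|\delta G\|_{L^2}\le C\|\na\delta X\|_{L^2}\le C\sqrt{tJ}.
\end{equation}

For almost every $t$, test the difference of the equations \eqref{le} with $\Phi=\phi\circ X$, where $\phi\in C^\infty_{0,\sigma}$. Write $A\na Q-\bar A\na\bar Q=A\na\delta Q+\delta A\na\bar Q$. The first term contributes nothing, because $\div(A^\top\Phi)=0$. The components of the second are Jacobians, to which Lemma \ref{wente} applies. Setting $k(t)=\|\na\bar u\|_{L^\infty}+\|\na\bar P\|_{L^2}$, we obtain
\begin{equation}\label{var}
\Big|\int\big(\rho_0\delta U_t\cdot\Phi+(\na\delta U\,G):\na\Phi\big)dy\Big|\le Ck\sqrt{tJ}\,\|\na\Phi\|_{L^2}.
\end{equation}
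By Lemma \ref{dense} with weight $\rho(t)$, this extends to all $\Phi\in\tilde D^{1,2}$ with $\sqrt{\rho_0}\Phi\in L^2$ and $A:\na\Phi=0$.

\emph{Step 3. Correction of the divergence.} Let $f=A:\na\delta U=-\cof\na\delta X:\na\bar U$. Recall that $\pa_t\na\bar U=\na(\dot{\bar u}\circ\bar X)$. By Lemma \ref{wente} and \eqref{dx}, $f$ is locally absolutely continuous on $(0,T]$ with values in $\dot H^{-1}$, and
\[
\|f\|_{\dot H^{-1}}\le C\sqrt{tJ},\qquad\|f\|_{L^2}\le Ck\sqrt{tJ},\qquad\|f_t\|_{\dot H^{-1}}\le C\|\na\delta U\|_{L^2}+C\sqrt{tJ}\|\na\dot{\bar u}\|_{L^2}.
\]
Solve $\div(G\na\zeta)=f$ with $\na\zeta\in L^2$ by the Lax-Milgram theorem, and set $z=A\na\zeta$. Then $A:\na z=f$. Since $z\circ X^{-1}$ is an $L^2$ gradient with divergence $f\circ X^{-1}$,
\begin{equation}\label{z1}
\|z\|_{L^2}\le C\sqrt{tJ},\qquad\|\na z\|_{L^2}\le C\|f\|_{L^2}\le Ck\sqrt{tJ}.
\end{equation}
Subtract the equations for $\zeta$ at two times $t'<t$, and use $\|A(t)-A(t')\|_{L^\infty}\le C\int_{t'}^t\|\na u\|_{L^\infty}d\tau$. This shows that $z$ is locally absolutely continuous in $L^2$, with
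\begin{equation}\label{z2}
\|z_t\|_{L^2}\le C\|\na\delta U\|_{L^2}+C\sqrt{tJ}\big(\|\na\dot{\bar u}\|_{L^2}+\|\na u\|_{L^\infty}\big).
\end{equation}

\emph{Step 4. Uniqueness.} By \eqref{lag} and \eqref{z1}, $\Phi=\delta U-z$ is admissible in \eqref{var}, and $\|\sqrt{\rho_0}\Phi\|_{L^2}\to0$ as $t\to0$. Combining \eqref{var}--\eqref{z2} with Young's inequality, we find $c>0$ such that
\[
\frac d{dt}\big(\|\sqrt{\rho_0}\Phi\|_{L^2}^2+cJ\big)\le C\big(1+tk^2+\sqrt t\|\na\dot{\bar u}\|_{L^2}+\|\na u\|_{L^\infty}\big)\big(\|\sqrt{\rho_0}\Phi\|_{L^2}^2+cJ\big).
\]
The coefficient is integrable on $(0,T)$, by Definition \ref{def} and \eqref{all} for $\bar u$. Hence $J=0$, $z=0$, and $\sqrt{\rho_0}\delta U=0$. As $\rho_0\not\equiv0$, it follows that $\delta U=0$. Thus $X=\bar X$, and the two solutions coincide.\epf

{\it Proof of Theorem \ref{t2}.} Pass to the limit in \eqref{key} along the approximations of Step 1. For $p\in\{2,\infty\}$ and $T\beta_R<c_0R$, we obtain
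\begin{equation}\label{key2}
\cD(T)\le CT\beta_R^2+C(1+\|\rho_0\|_{L^p})\int\min\{R,|\xi|^{-1}\}^{2-2/p}|\widehat{\na u_0}|^2d\xi .
\end{equation}

(a) Since $\beta_R\to0$, we may take $p=2$ and $R=T$ for large $T$. Dominated convergence gives $\cD(T)/T\to0$. So there are times $\tau$ at which $E_1(\tau)$ is arbitrarily small. Choose one with $\|\rho_0\|_{L^2}^2E_1(\tau)<\ve_0$, and note that $\|\rho(\tau)\|_{L^2}=\|\rho_0\|_{L^2}$. By uniqueness, the solution after time $\tau$ is the one constructed in Step 1 from $(\rho,u)(\tau)$. On any bounded time interval, Lemma \ref{l34} applies to its approximations for large $n$. Hence
\[
E_1(t)+(t-\tau)E_2(t)\le CE_1(\tau)\quad\text{for a.e. }t>\tau .
\]
Since $E_1(\tau)$ is arbitrarily small, \eqref{dec} follows from \eqref{st}.

(b) Take $p=\infty$ and $R=T^{1/(2-s)}$. By \eqref{Hs}, $\beta_R=o(R^{s-1})$. Thus $T\beta_R=o(R)$ and $T\beta_R^2=o(R^s)$. The integral in \eqref{key2} equals
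\[
R^{2s}\int\min\{(R|\xi|)^{2-2s},(R|\xi|)^{-2s}\}\,|\xi|^{2s-2}|\widehat{\na u_0}|^2d\xi,
\]
which is $o(R^{2s})$ by dominated convergence.\epf

\section{Proof of Theorem \ref{t3}}\label{s5}
\subsection{Flows with Striped Density}
Let $\Gamma(x)=e^{-|x|^2/2}$ and $a=\na^\perp\Gamma$. All our examples come from the following lemma.

\begin{lemma}\label{block}
There is $c_*\in(0,1/2)$ with the following property. Let $0<\kappa\le c_*$, $0<\alpha\le c_*\kappa$, and $N\ge(c_*\kappa\alpha)^{-1}$. Then the strong solution with viscosity $\nu=N^{-2}$ and data
\[
\rho_0=1+\kappa\Gamma\cos(Nx_2),\qquad u_0=\alpha a
\]
satisfies
\begin{equation}\label{low}
\int_0^1\|\na u\|_{L^1(B_2)}dt\ge c_*\kappa\alpha^2N .
\end{equation}
\end{lemma}

\pf All constants below are independent of $\kappa,\alpha,N$ and of the small number $c_*$. Note that $N^{-1}\le\alpha$.

\emph{Step 1. A frame following the mean flow.} For a divergence-free field $V(y,t)$, let $V^\flat$ be its part with frequencies $|\xi|\le N/2$, and let $V^\sharp=V-V^\flat$. We look for $V$, a matrix $F=\Id+H$, and a function $\varrho=1+r$ such that on $\R^2\times(0,1)$,
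\begin{equation}\label{fr}
\begin{cases}
V_t-\nu\Delta V+\na Q=\cN,\qquad\div V=0,\\
H_t=\na(FV^\flat),\qquad r_t=-V^\sharp\cdot\na r,\\
(V,H,r)|_{t=0}=(\alpha a,0,\rho_0-1).
\end{cases}
\end{equation}
Here, with $A=\cof F$,
\begin{align*}
\cN={}&(\Id-\varrho F^\top F)V_t-\varrho F^\top\big[V\cdot\na(FV^\flat)+V^\sharp\cdot\na(FV)\big]\\
&+\nu\big[F^\top\div(\na(FV)A^\top A)-\Delta V\big].
\end{align*}
Suppose that a solution has bounded space derivatives of all orders and $|H|\le1/2$. Then $Z=y+\int_0^tFV^\flat d\tau$ is a diffeomorphism with $\na Z=F$ and $Z_t=V^\flat\cdot\na Z$. Since $\div V^\flat=0$, we have $\det F=1$. Define
\begin{equation}\label{rec}
\rho\circ Z=\varrho,\qquad u\circ Z=FV,\qquad P\circ Z=Q .
\end{equation}
Then $\div u=0$, and $(f_t+u\cdot\na f)\circ Z=(\pa_t+V^\sharp\cdot\na)(f\circ Z)$ for any $f$. The first equation of \eqref{fr} is the momentum equation, composed with $Z$ and multiplied by $F^\top$. So \eqref{rec} solves \eqref{ns}-\eqref{ic} with viscosity $\nu$.

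\emph{Step 2. Norms.} The function
\[
d(\xi)=\min_{n\in\mathbb Z}\big(|n|+|\xi-(0,nN)|\big)
\]
is even and subadditive. It satisfies $\max\{|\xi_1|,|\xi|/N\}\le d(\xi)\le|\xi|$, and $d(\xi)=|\xi|$ for $|\xi|\le N/2$. Let $\omega(\xi,t)=(1+d)e^{(2-t)d}$, which is submultiplicative in $\xi$, and put
\[
\|f\|_\cX=\Big\|\sup_{t\le1}\omega|\hat f|+d\int_0^1\omega|\hat f|dt\Big\|_{L^1_\xi\cap L^2_\xi},\qquad\|f\|_\cY=\Big\|\int_0^1\omega|\hat f|dt\Big\|_{L^1_\xi\cap L^2_\xi}.
\]
Define $\|\cdot\|_\cZ$ like $\|\cdot\|_\cX$, with $d$ replaced by $|\xi|$ and $\omega$ by $(1+|\xi|)e^{(2-t+1/N)|\xi|}$. Finally, let
\[
\|V\|_\cW=\|V\|_\cX+\|V_t\|_\cY+\nu\|\na^2V\|_\cY .
\]
By subadditivity and Young's convolution inequality, $\cX$ and $\cZ$ are algebras, and $\|fg\|_\cY\le C\|f\|_\cX\|g\|_\cY$. Comparing the weights, we have for $j=0,1,2$,
\begin{equation}\label{n1}
\begin{gathered}
\|N^{-j}\na^jf\|_\cX+\|\na f\|_\cY+\|\na^jf\|_{L^\infty_{y,t}}\le C\|f\|_\cZ,\\
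\|V^\flat\|_\cZ+\|V^\sharp\|_\cX+\|N^{-j}\na^jV\|_\cY\le C\|V\|_\cW .
\end{gathered}
\end{equation}
Since $V^\sharp$ is divergence-free with frequencies $|\xi|>N/2$, the second component of $\widehat{V^\sharp}$ has modulus $|\widehat{V^\sharp}||\xi_1|/|\xi|\le2|\widehat{V^\sharp}|d(\xi)/N$. Therefore
\[
|\widehat{V^\sharp}(\xi)\cdot\xi'|\le2(1+d(\xi))\,d(\xi')\,|\widehat{V^\sharp}(\xi)| .
\]
Multiplying by $1+d(\xi+\xi')\le1+d(\xi)+d(\xi')$, we obtain a transport estimate with no loss in $N$:
\begin{equation}\label{n2}
\|V^\sharp\cdot\na f\|_\cY\le C\|V^\sharp\|_\cX\|f\|_\cX .
\end{equation}
Lastly, $\omega(\xi,t)=e^{-(t-\tau)d}\omega(\xi,\tau)$. Write $[f_0]=\|\omega(\cdot,0)\hat f_0\|_{L^1\cap L^2}$. Duhamel's formula at each frequency gives
\begin{equation}\label{n3}
\begin{gathered}
\|V\|_\cW\le C[V(0)]+C\|V_t-\nu\Delta V\|_\cY,\qquad\|r\|_\cX\le C[r(0)]+C\|r_t\|_\cY,\\
\Big\|\int_0^t\na f\,d\tau\Big\|_\cZ\le C\|f\|_\cZ .
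\end{gathered}
\end{equation}

\emph{Step 3. Solution of \eqref{fr}.} The matrix $A$ is linear in $F$. So the viscous part of $\cN$ is a sum of products of one factor $N^{-j}\na^jV$ and at least one factor $N^{-i}\na^iH$, with $i,j\le2$. By \eqref{n1} and \eqref{n2}, $\cN$ is thus a finite sum of bounded multilinear maps of degree at least two from $(V,H,r)\in\cW\times\cZ\times\cX$ into $\cY$. Also $[a]\le C$ and $[\rho_0-1]\le C\kappa$, because $d(\xi)\le1+|\xi\pm(0,N)|$.

Map $(V,H,r)$ to the solution, with the data in \eqref{fr}, of
\[
\tilde V_t-\nu\Delta\tilde V=\mathbb P\cN,\qquad\tilde H_t=\na(\tilde V^\flat+HV^\flat),\qquad\tilde r_t=-V^\sharp\cdot\na r .
\]
By \eqref{n3}, this map is the sum of a constant of norm $O(\kappa)$ and bounded multilinear maps of degree at least two. For small $c_*$ it is a contraction on a ball of radius $C\kappa$. Its fixed point solves \eqref{fr} with $\na Q=(\Id-\mathbb P)\cN$.

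Since $d\ge|\xi|/N$, the functions $V,H,r$ lie in $L^\infty(0,1;H^k)$ for all $k$. The Fourier transform of $\Id-\varrho F^\top F$ is small in $L^1\cap L^2$, uniformly in $t$. Hence the equation for $V$ gives first $\widehat{V_t}\in L^\infty(0,1;L^1)$, and then $V_t\in L^\infty(0,1;L^2)$. So \eqref{rec} satisfies Definition \ref{def}, and it is the solution of Theorem \ref{t1}.

Every term of $\cN$ contains $V$. Thus $\|V\|_\cW\le C\alpha+C\kappa\|V\|_\cW$, and it follows that $\|V\|_\cW+\|H\|_\cZ\le C\alpha$. Every term of $\cN$ except $-rV_t$ has at least two factors involving $V$ or $H$. As $\nu\le\alpha^2$, \eqref{n3} gives $\|V-\alpha a\|_\cW\le C\alpha^2+C\kappa\|V-\alpha a\|_\cW$. Hence
\begin{equation}\label{ex}
V=\alpha a+\alpha^2W,\qquad\|W\|_\cW\le C,\qquad W(0)=0,\qquad\div W=0 .
\end{equation}

\emph{Step 4. The lower bound.} Since $\|a^\sharp\|_\cZ\le C/N\le C\alpha$, we deduce from \eqref{n1}--\eqref{ex} that
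\[
\|V^\sharp\|_\cX+\|FV^\flat-\alpha a\|_\cZ+\|\varrho-\rho_0\|_\cX\le C\alpha^2 .
\]
Insert \eqref{ex} into \eqref{fr}, and measure errors in $L^1(0,1;L^\infty)$, whose norm is controlled by that of $\cY$. In the viscous part of $\cN$, the term $\alpha^2W$ contributes $O(\alpha^3)$, and $\alpha a$ contributes $O(\nu\alpha^2)$. Moreover, $\nu\alpha\Delta a=O(\alpha^3)$. After division by $\alpha^2$,
\begin{equation}\label{We}
\rho_0(W_t+a\cdot\na a)-\nu\Delta W+\alpha^{-2}\na Q=O(\alpha).
\end{equation}

The function $\div(a\cdot\na a)=-2(1-|y|^2)e^{-|y|^2}$ is not independent of $y_1$ in $B_1$. So we can fix $\theta\in C_0^\infty(B_1)$ with $\int(a\cdot\na a)\cdot\na\pa_1\theta\,dy=4$. Let
\[
\phi=\na^\perp\Big(\frac\kappa2\pa_2\theta-\frac{\Delta\theta}{N\Gamma}\sin(Ny_2)\Big)\in C^\infty_{0,\sigma}.
\]
Call a field \emph{oscillating} if it has the form $\sum_{k=\pm1,\pm2}h_k(y)e^{ikNy_2}$, with $h_k$ uniformly bounded in $C_0^1(B_1)$. For such a field $S$, integration by parts gives
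\begin{equation}\label{osc}
\Big|\int f\cdot S\,dy\Big|\le CN^{-1}\|f\|_{W^{1,1}(B_1)} .
\end{equation}
Using $\cos^2(Ny_2)=\frac12+\frac12\cos(2Ny_2)$ and $(\Delta\theta,0)+\na^\perp\pa_2\theta=\na\pa_1\theta$, we find
\[
\rho_0\phi=\frac\kappa2\na\pa_1\theta+S_1,\qquad\nu\Delta\phi=\frac{\nu\kappa}2\Delta\na^\perp\pa_2\theta+S_2,
\]
with $S_1$ and $S_2$ oscillating. Now test \eqref{We} with $(1-t)\phi$:
\[
\frac12\int(a\cdot\na a)\cdot\rho_0\phi\,dy+\int_0^1\!\!\int W\cdot\big(\rho_0\phi-(1-t)\nu\Delta\phi\big)dydt=O(\alpha).
\]
The first term is $\kappa+O(1/N)$. In the second, $W$ is bounded and orthogonal to $\na\pa_1\theta$. By \eqref{osc},
\[
\kappa\le\frac CN\int_0^1\|\na W\|_{L^1(B_1)}dt+C\alpha .
\]
From $V=A^\top(u\circ Z)$ and \eqref{ex} we get $\alpha^2|\na W|\le C|\na u|\circ Z+C\alpha$. Also $Z(B_1,t)\subset B_2$. Hence
\[
\kappa\le\frac C{N\alpha^2}\int_0^1\|\na u\|_{L^1(B_2)}dt+\frac C{N\alpha}+C\alpha .
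\]
The last two terms are at most $Cc_*\kappa$, and \eqref{low} follows for small $c_*$.\epf

\subsection{Construction of the Examples}
Write $\cD(T;\rho_0,u_0)$ to display the data. By Lemma \ref{comp}, \eqref{all}, and uniqueness, the following holds for any fixed viscosity:
\begin{equation}\label{lsc}
\cD(T;\rho_0,u_0)\le\liminf_{n\to\infty}\cD(T;\rho_0^n,u_0^n),
\end{equation}
whenever all these data satisfy \eqref{H}, $(\rho_0^n,u_0^n)\to(\rho_0,u_0)$ in $L^2_\loc$, and $\|\rho_0^n\|_{L^\infty}+\|\na u_0^n\|_{L^2}$ is bounded. This allows us to superpose distant flows.

\begin{lemma}\label{glue}
Let $(\sigma_j,v_j)$ be Schwartz functions with $\div v_j=0$, and suppose that the numbers $n_j=\|\sigma_j\|_{L^\infty}+\|v_j\|_{L^\infty}+\|\na v_j\|_{L^2}$ satisfy $\sum n_j<1$. Assume that either $\rho_\infty=1$, or $\rho_\infty=0$ and $0\le\sigma_j\not\equiv0$ for all $j$. If $\cD(T_j;\rho_\infty+\sigma_j,v_j)>D_j$ for all $j$, then, after passing to a subsequence, there are points $x_j$ such that
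\begin{equation}\label{sum}
\rho_0=\rho_\infty+\sum_j\sigma_j(\cdot-x_j),\qquad u_0=\sum_jv_j(\cdot-x_j)
\end{equation}
satisfy \eqref{H} and $\cD(T_j;\rho_0,u_0)>D_j$ for all $j$.
\end{lemma}

\pf Suppose that finitely many terms have been placed and that the next index $j$ has been selected. As $|x_j|\to\infty$, the new partial sum, evaluated at $x+x_j$, converges locally uniformly to $(\rho_\infty+\sigma_j,v_j)$. By \eqref{lsc} and translation invariance, we can fix $x_j$ so that this partial sum has $\cD(T_j)>D_j$. By \eqref{lsc} again, there is $\delta_j>0$ such that the inequality survives the addition of any further translated terms with $\sum n_i\le\delta_j$. Since $n_i\to0$, the later indices can be selected so sparsely that all these conditions hold.\epf

{\it Proof of Theorem \ref{t3}.} By a dilation in $x$, we may assume $\mu=1$. For (a) and (b), let $\kappa_j=c_*2^{-j}$ and $\alpha_j=c_*\kappa_j$, with $j\ge j_0$ and $j_0$ large depending on $\ve$. By \eqref{low} and the Cauchy-Schwarz inequality, there are $c_j>0$ such that the flow of Lemma \ref{block} with parameters $\kappa_j,\alpha_j,N$ satisfies
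\begin{equation}\label{an}
\cD(1)>c_jN^2\quad\text{for all large }N .
\end{equation}

(a) For each $j$, fix $N$ so that \eqref{an} holds and $c_jN^2>j$. By \eqref{lsc}, we still have $\cD(1)>j$ after multiplying the initial density by a smooth cut-off function equal to one on a sufficiently large ball. Apply \eqref{sc} with $\tau=L$ and $\lambda=N^2/L$. This gives a flow with viscosity one and data $\sigma_j\in C_0^\infty$, $v_j=\alpha_ja(\cdot/L)$, for which $\cD(L)>jL$. Here
\[
\|v_j\|_{L^\infty}+\|\na v_j\|_{L^2}\le C\alpha_j,\qquad\|\sigma_j\|_{L^p}\le C(j)L^{2/p-1}.
\]
Choose $T_j=L\ge j$ so large that $\|\sigma_j\|_{L^{2+1/j}}+\|\sigma_j\|_{W^{j,\infty}}\le2^{-j}$. Apply Lemma \ref{glue} with $\rho_\infty=0$. The data \eqref{sum} are smooth, $\rho_0\in L^p$ for all $p>2$, and $\|\na u_0\|_{L^2}\le\ve$. Along the subsequence, $\cD(T_j)>jT_j$.

(b) Apply \eqref{sc} to the flow in \eqref{an}, with $\lambda=1$, $\tau=L^{2-s}$, $N=L^{s/2}$, and $L$ large. We obtain a flow with viscosity one and data $(1+\sigma_j,v_j)$, where
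\[
\sigma_j=\kappa_j\Gamma(x/L)\cos(x_2/\sqrt\tau),\qquad v_j=\alpha_jL^{s-1}a(x/L).
\]
It satisfies
\[
\cD(\tau)>c_jN^2L^2/\tau=c_j\tau^{2s/(2-s)} .
\]
Uniformly in $L\ge1$, we have $\|(\sigma_j,v_j)\|_{W^{k,\infty}}+\|\na v_j\|_{L^2}+\|v_j\|_{\dot H^s}\le C(k)2^{-j}$. Choose $L$ so that $T_j=\tau\ge j$ and $j\eta(T_j)<c_j$. Lemma \ref{glue} with $\rho_\infty=1$ gives the required data.

(c) Apply \eqref{sc} to the flow of Lemma \ref{block}, with $\lambda=1$, $\tau=\ve$, and $L=N\sqrt\ve$. Take $\kappa=\min\{c_*,\ve/2\}$ and $\alpha=\gamma N^{-2/q}$, where $0<\gamma\le c_*\kappa$. The rescaled data satisfy $\|\rho_0-1\|_{L^\infty}\le\ve/2$ and $\|\na u_0\|_{L^q}=\gamma\ve^{1/q-1}\|\na a\|_{L^q}$. Fix $\gamma$ so that the latter is at most $\ve/2$. Since $q>2$, we have $N\alpha\to\infty$ as $N\to\infty$, so Lemma \ref{block} applies for large $N$. By \eqref{low} and H\"older's inequality, the rescaled flow satisfies
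\[
\int_0^\ve\|\na u\|_{L^q}dt\ge cL^{2/q}\kappa\alpha^2N=c\,\ve^{1/q}\kappa\gamma^2N^{1-2/q}
\]
with an absolute $c>0$. This exceeds $\ve^{-1}$ for large $N$.\epf

\end{document}
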